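\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Pos}{\mathrm{Pos}^{\mathrm{spin}}}
\newcommand{\Rspin}{\mathrm{R}^{\mathrm{spin}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\title{Positive Scalar Curvature and the Classifying Map\\ via Cutting and Pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schick and Zenobi bounded from below the rank of the bordism group of psc metrics over a
space $X$ by the homological difference between $X$ and $B\pi_1(X)$, assuming the rational
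strong Novikov conjecture. We give a short proof of their bound, in which index theory enters
only through the vanishing of higher $\hat A$-genera of closed psc manifolds. Their refinement
to metrics on a fixed manifold follows by cancelling handles one at a time.
\end{abstract}

\section{Introduction}

Once a closed spin manifold is known to carry a metric of positive scalar curvature (psc), one
would like to count such metrics up to bordism or concordance. For a reference space $X$, the
group $\Pos_n(X)$ consists of the classes $[N,\varphi,h]$ of closed spin $n$-manifolds $N$ with
a map $\varphi\colon N\to X$ and a psc metric $h$. A class is zero if it bounds a compact spin
manifold over $X$ with a psc metric. Here and below, metrics are products near the boundary.
Addition is disjoint union, and inverses are given by the opposite spin structure. These groups
are part of Stolz' exact sequence \cite{Stolz}
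\begin{equation}\label{stolz}
 \cdots\longrightarrow\Rspin_{n+1}(X)\xrightarrow{\ \partial\ }\Pos_n(X)\longrightarrow
 \Omega^{\mathrm{spin}}_n(X)\longrightarrow\Rspin_n(X)\longrightarrow\cdots,
\end{equation}
where the cycles of $\Rspin_*(X)$ are compact spin manifolds over $X$ with a psc metric on the
boundary.

Many lower bounds for the rank of $\Pos_n(X)$ come from torsion in $\pi_1(X)$, see for example
\cite{XYZ}. Schick and Zenobi found a different source, which is also available for torsion-free
groups. The purpose of this note is to give a simpler proof of their result.

\begin{Theorem}[{\cite[Theorem~1.1]{SZ}}]\label{lower-bound}
Let $n\ge2$, and let $X$ be a connected CW-complex with fundamental group $\Gamma$ and
classifying map $u\colon X\to B\Gamma$. Suppose that $\Gamma$ satisfies the rational strong
Novikov conjecture: the assembly map $K_*(B\Gamma)\otimes\QQ\to K_*(C^*\Gamma)\otimes\QQ$ is
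injective. Put
\begin{align*}
 k&:=\sum_{j\ge0}\dim\coker\big(u_*\colon H_{n+1-4j}(X;\QQ)\to H_{n+1-4j}(B\Gamma;\QQ)\big),\\
 k'&:=\sum_{j\ge0}\dim\ker\big(u_*\colon H_{n-4j}(X;\QQ)\to H_{n-4j}(B\Gamma;\QQ)\big).
\end{align*}
Then $\rk\Pos_n(X)\ge k+k'$.
\end{Theorem}

The dimensions $k$ and $k'$ are allowed to be infinite. In \cite{SZ} it is also assumed that $X$
is finite and that $n\ge5$. Our proof needs neither restriction.

The classes counted by $k$ can be realized on a fixed manifold. Let $M$ be a closed spin manifold
of dimension $n\ge5$ and let $f\colon M\to X$ be $2$-connected, that is, bijective on $\pi_0$
and $\pi_1$ and surjective on $\pi_2$. By \cite[Theorem~5.4]{Stolz}, the set $P^+(M)$ of
concordance classes of psc metrics on $M$, if not empty, is an affine space over
$\Rspin_{n+1}(X)$. This group depends only on $\Gamma$ and is denoted $\Rspin_{n+1}(\Gamma)$
in~\cite{SZ}. The difference $i(g,g')$ of two metrics is the class of $M\times[0,1]$ with $g$
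and $g'$ at its ends. We need this structure only to give meaning to part~(3) of the next
statement.

\begin{Theorem}[{\cite[Theorem~1.2]{SZ}}]\label{fixed}
In the situation of Theorem~{\rm\ref{lower-bound}}, let $n\ge5$ and let $(M,f,g)$ be a cycle for
$\Pos_n(X)$ with $f$ $2$-connected. Then $M$ carries a family of $k$ psc metrics $g_s$ which,
together with $g$, span an affine lattice of rank $k$
\begin{enumerate}\itemsep=0pt
 \item[$(1)$] in $\Pos_n(X)$, with reference map $f$, and therefore an affine subspace of
 dimension $k$ in $\Pos_n(X)\otimes\QQ$;
 \item[$(2)$] in $\Pos_n(M)$, with the identity as reference map;
 \item[$(3)$] in $P^+(M)$.
\end{enumerate}
\end{Theorem}

The proof of Theorem~\ref{lower-bound} in \cite{SZ} compares the sequences \eqref{stolz} for $X$
and $B\Gamma$. It uses the isomorphism $\Rspin_*(X)\cong\Rspin_*(B\Gamma)$ and the map from
\eqref{stolz} to the Higson--Roe sequence \cite{PS}, and hence higher Atiyah--Patodi--Singer
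theory and $\varrho$-classes. A second proof, suggested by a referee \cite[Remark~2.2]{SZ},
starts from a long exact sequence of Cecchini, Seyedhosseini and Zenobi \cite{CSZ} which relates
$\Pos_*(X)$, $\Pos_*(B\Gamma)$ and relative spin bordism. Later, Puglisi, Schick and Zenobi gave
a concise proof of the isomorphism of R-groups \cite[Theorem~4.1]{PSZ}. Its injectivity half
uses surgery on bordisms with corners.

Our proof of Theorem~\ref{lower-bound} involves no R-groups, no index theory with boundary, and
no exact sequence except that of ordinary homology. It has two steps. Represent a class of the
pair $(B\Gamma,X)$ by a manifold and discard the handles of index at most $2$: what remains has
a psc metric and represents the same class. If the boundary of this remainder were zero in
$\Pos_n(X)$, we could close it up to a psc manifold with a non-zero higher $\hat A$-genus.

For Theorem~\ref{fixed}, the argument of \cite[Proposition~3.1 and Lemma~3.2]{SZ} performs
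surgery in the interior of a bordism, proves two finite generation statements to see that this
process ends, and then applies Wall's geometric connectivity theorem \cite{Wall}. We replace all
three steps by one induction, based on general position and the cancellation of a pair of handles.

Several ingredients come from earlier work. Cutting after the $2$-handles is the construction in
the surjectivity half of \cite[Theorem~4.1]{PSZ}. Reading $k+k'$ as a sum of relative Betti
numbers, and invoking the obstruction on closed manifolds, are ideas of
\cite[Remark~2.2]{SZ}. Products with Kummer surfaces are used as in \cite[Lemma~2.1]{SZ}.
Distinguishing metrics by pasting psc fillings is classical, compare \cite{Carr}, and our
induction is a variation on the handle trading of Smale and Wall \cite{Milnor,Wall}. The
contribution of this note is to show that these elementary constructions suffice. No result of
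\cite{CSZ,PSZ,SZ} is assumed.

There are two further sections:
\begin{itemize}\itemsep=0pt
 \item Section~\ref{bordism} lists the classical theorems we use and proves
 Theorem~\ref{lower-bound}.
 \item Section~\ref{concordance} completes certain bordisms to cylinders and deduces
 Theorem~\ref{fixed}.
\end{itemize}

\section{Cutting and pasting to detect bordism classes}\label{bordism}

Besides basic Morse theory, we use three classical results.
\begin{itemize}
 \item[(S)] \emph{Serre} \cite{Serre}. The stable Hurewicz map is a rational isomorphism. By the
 Pontryagin--Thom construction, $H_m(Y,X;\QQ)$ is therefore spanned, for every CW-pair $(Y,X)$,
 by the classes $\varphi_*[P,\partial P]$ with $P$ a compact stably framed $m$-manifold and
 $\varphi\colon(P,\partial P)\to(Y,X)$.
 \item[(GL)] \emph{Gromov--Lawson, Gajer} \cite{GL,Gajer}, see also \cite{Walsh}. Let $T$ be a
 bordism of dimension $n+1\ge3$ built on a closed, possibly empty, manifold $N$ from handles of
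 index at most $n-2$. Then every psc metric on $N$ extends to a psc metric on $T$ which is a
 product near the boundary. (On a $0$-handle one takes a torpedo metric.)
 \item[(R)] \emph{Rosenberg} \cite[Theorem~3.5]{Rosenberg}. If $\Gamma$ satisfies the rational
 strong Novikov conjecture, then $F_*\big(\hat A(Z)\cap[Z]\big)=0$ in $H_*(B\Gamma;\QQ)$ for
 every closed spin psc manifold $Z$ and every map $F\colon Z\to B\Gamma$.
\end{itemize}

Construct $Y=B\Gamma$ by attaching cells of dimension at least $3$ to $X$, so that $u$ is the
inclusion and $(Y,X)$ is $2$-connected. Write
\[
 \HH(-):=\bigoplus_{j\ge0}H_{n+1-4j}(-;\QQ).
\]
By the homology sequence of the pair, $\HH(Y,X)$ has dimension $k+k'$, and the image of $\HH(Y)$
in it has dimension $k$.

A \emph{relative cycle} is a compact spin $(n+1)$-manifold $V$ with a map
$F\colon(V,\partial V)\to(Y,X)$. It has the invariant
\[
 a(V):=F_*\big(\hat A(V)\cap[V,\partial V]\big)\in\HH(Y,X).
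\]
Suppose that a closed hypersurface in the interior cuts $V$ into two pieces $L$ and $W$, with
$\partial V\subset L$ and $F(L)\subset X$. Then $W$ is a relative cycle and
\begin{equation}\label{excision}
 a(W)=a(V).
\end{equation}
Indeed, $[W,\partial W]$ and $[V,\partial V]$ have the same image $\mu\in H_{n+1}(V,L;\QQ)$, and
both sides equal $F_*\big(\hat A(V)\cap\mu\big)$.

A \emph{positive cycle} is a relative cycle $W$ with a psc metric. Its boundary defines a class
$[\partial W]\in\Pos_n(X)$.

\begin{Lemma}\label{cut}
The classes $a(W)$ of positive cycles span $\HH(Y,X)$.
\end{Lemma}

\begin{proof}
Let $\varphi\colon(P,\partial P)\to(Y,X)$ be as in (S), with $\dim P=n+1-4j$. Let $K$ be the
Kummer surface, a closed spin $4$-manifold with $\hat A$-genus $2$. Since $\hat A(P)=1$, the
relative cycle $V=P\times K^j$ with $F=\varphi\circ\mathrm{pr}_P$ has
$a(V)=2^j\varphi_*[P,\partial P]$. By (S), these classes span $\HH(Y,X)$.

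Choose a handle decomposition of $V$ relative to $\partial V$, ordered by index
\cite[Theorem~4.8]{Milnor}. Let $L$ be the union of a collar of $\partial V$ and the handles of
index at most $2$, and let $W$ be the rest. As $(Y,X)$ is $2$-connected, a homotopy of $F$
relative to $\partial V$ achieves $F(L)\subset X$. Then $a(W)=a(V)$ by \eqref{excision}. Turned
upside down, $W$ is built on the empty set from handles of index at most $(n+1)-3=n-2$. So it
has a psc metric by (GL).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower-bound}]
We claim that every positive cycle $W$ satisfies
\begin{equation}\label{paste}
 [\partial W]=0\ \text{ in }\Pos_n(X)\qquad\Longrightarrow\qquad a(W)=0.
\end{equation}
Let $Q$ be a psc null-bordism of $\partial W$ over $X$. Then $Z=W\cup_{\partial W}(-Q)$ is a
closed spin psc manifold over $Y$, so $a(Z)=0$ by (R). As $Q$ is mapped to $X$, formula
\eqref{excision} gives $a(W)=a(Z)=0$.

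Both $a(W)$ and $[\partial W]$ are additive under disjoint union and change sign with the spin
structure. By \eqref{paste}, an integral relation among the boundaries $[\partial W_s]$ of
positive cycles therefore also holds among the $a(W_s)$. By Lemma~\ref{cut} we can choose the
$W_s$ so that the $a(W_s)$ form a basis of $\HH(Y,X)$. Their boundaries are then $k+k'$ linearly
independent elements of $\Pos_n(X)$.
\end{proof}

\begin{Remark}
Here and in Section~\ref{concordance}, the hypothesis on $\Gamma$ is used only to quote (R) in
dimension $n+1$. A recent preprint of Ma, Wang, Xie, Yu and Zhu \cite[Theorem~1.1]{MWXYZ} states
that all higher $\hat A$-genera of a closed connected spin psc manifold vanish, whatever its
fundamental group. Applied to each component of $Z$, this gives the conclusion of (R) for every
$\Gamma$. Granting that result, Theorems~\ref{lower-bound} and~\ref{fixed} thus hold for all
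groups. The proofs of the theorems as stated do not depend on it.
\end{Remark}

\section{Concordance classes}\label{concordance}

It remains to move the metrics from $\partial W$ to $M$. For this we use the discarded piece
$L$, whose handles can be cancelled one by one. If $B$ is a bordism starting at $M$, we denote
its other end by $\partial_+B$.

\begin{Proposition}\label{cancel}
Let $M$ be a closed spin manifold of dimension $n\ge5$. Let $B$ be a spin bordism built on $M$
from handles of index at most $2$, and let $r\colon B\to M$ be a retraction. Then there is a
bordism $T$, built on $\partial_+B$ from handles of index at most $3$, such that $r$ and the
spin structure extend to $B\cup T$, and $B\cup T$ is diffeomorphic to $M\times[0,1]$ relative to
$M=M\times\{0\}$.
\end{Proposition}

\begin{proof}
We argue by induction on the number of handles of $B$. If there are none, take a collar for $T$.
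Otherwise let $B_1=(M\times[0,1])\cup H$, where $H=D^q\times D^{n+1-q}$ is the first handle,
$q\le2$. Whether $r$ extends depends only on its homotopy class, so we may assume that $r$ is
the projection on $M\times[0,1]$. We have
\[
 \partial_+B_1=M^\circ\cup\big(D^q\times S^{n-q}\big),
\]
where $M^\circ\subset M$ is the complement of an open tube around the attaching sphere
$S^{q-1}$.

\textbf{A cancelling sphere.} Fix $p\in S^{n-q}$ and put $c=D^q\times\{p\}$. The map
$r|_c\colon c\to M$ is the inclusion on $\partial c\subset\partial M^\circ$. Since $q+(q-1)<n$,
it can be deformed relative to $\partial c$ off the attaching sphere, and then into $M^\circ$.
Since $2q<n$, it can be further deformed to an embedding onto a disc $c'$ which meets
$\partial M^\circ$ only in $\partial c$, and transversally. (For $q=0$, both $c$ and $c'$ are
points.) After smoothing, $S=c\cup c'$ is an embedded $q$-sphere in $\partial_+B_1$. It meets
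the belt sphere $\{0\}\times S^{n-q}$ transversally in the single point $(0,p)$. Moreover $r|_S$
is null-homotopic, because $r|_c$ and $r|_{c'}$ are homotopic relative to the boundary.

\textbf{A cancelling handle.} The normal bundle of $S$ in $\partial_+B_1$ is spin and of rank
$n-q\ge3$, hence trivial. Frame it so that the spin structure extends over a $(q+1)$-handle $H'$
attached along $S$. For $q=0$ this means matching the orientations, for $q=1$ one of the two
classes of oriented framings works, and for $q=2$ there is no condition. As $r|_S$ is
null-homotopic, $r$ also extends over $H'$. By the cancellation theorem
\cite[Theorem~5.4]{Milnor}, $B_1\cup H'\cong M\times[0,1]$ relative to $M$.

\textbf{The remaining handles.} The other handles of $B$ have attaching spheres of dimension at
most $1$. Since $1+q<n$, we can isotope their attaching maps, one after the other, off a thin
tube around $S$. Thus $H'$ can be attached to all of $B$, and $B\cup H'$ arises from the
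cylinder $B_1\cup H'$ by attaching these other handles. The induction hypothesis applies to
$B\cup H'$. Let $T$ consist of $H'$ and the handles which it provides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Carry out the construction of Lemma~\ref{cut} with closed manifolds $P$. By (S) for the pair
$(Y,\varnothing)$, the resulting classes span the image of $\HH(Y)$ in $\HH(Y,X)$. So we find
$k$ closed manifolds $V_s=L_s\cup W_s$, with maps $F_s\colon(V_s,L_s)\to(Y,X)$, such that the
$W_s$ are positive cycles with linearly independent $a(W_s)$. By \eqref{paste}, the classes
$[\partial W_s]$ are linearly independent as well. Let $h_s$ be the psc metric induced on
$\partial L_s=-\partial W_s$.

Each $L_s$ is built on the empty set from handles of index at most $2$. Since $f$ is
$2$-connected, $F_s|_{L_s}\colon L_s\to X$ is homotopic to $f\circ\psi_s$ for some
$\psi_s\colon L_s\to M$. Apply Proposition~\ref{cancel} to
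\[
 B=(M\times[0,1])\amalg L_s,\qquad r=\mathrm{pr}_M\amalg\psi_s.
\]
We obtain a spin bordism $T$ from $M\amalg\partial L_s$ to $M$, with reference map $f\circ r$.
Because $B\cup T$ is a cylinder, the outgoing copy of $M$ has the given spin structure, and $r$
restricts on it to a map homotopic to the identity. The handles of $T$ have index at most
$3\le n-2$, so (GL) extends $g\amalg h_s$ over $T$. Let $g_s$ be the metric at the outgoing end.
Homotopic reference maps give the same class, and therefore
\begin{equation}\label{difference}
 [M,f,g_s]-[M,f,g]=-[\partial W_s]\qquad\text{in }\Pos_n(X).
\end{equation}
This proves (1). The independent classes \eqref{difference} are the images of
$[M,\mathrm{id},g_s]-[M,\mathrm{id},g]$ under $f_*\colon\Pos_n(M)\to\Pos_n(X)$, which proves
(2). They are also, up to sign, the images of the $i(g,g_s)$ under the homomorphism
$\partial\colon\Rspin_{n+1}(X)\to\Pos_n(X)$, which proves (3).
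\end{proof}

\begin{Example}
Let $\Gamma=\ZZ^{n+1}$, which satisfies the strong Novikov conjecture, and suppose that
$\dim X\le n$. Take for $V$ the $(n+1)$-torus, with a homotopy equivalence to $Y$. Then
$a(V)\ne0$ because $H_{n+1}(X;\QQ)=0$. In angular coordinates, $\sum_l\sin^2(\theta_l/2)$ is a
self-indexing Morse function on $V$. The hypersurface
\[
 \sin^2(\theta_0/2)+\dots+\sin^2(\theta_n/2)=5/2,
\]
with the metric given by (GL), thus represents an element of infinite order in $\Pos_n(X)$. If
$X=M$ is a closed spin psc manifold of dimension $n\ge5$, then applying \eqref{difference} to
disjoint unions of copies of $V$ gives infinitely many psc metrics on $M$, no two of which are
concordant or bordant over $M$.
\end{Example}

\begin{Remark}
Proposition~\ref{cancel} also provides the Gromov--Lawson admissible bordisms of
\cite[Proposition~3.1]{SZ}. Let $f\colon M\to X$ be $2$-connected, $n\ge5$, and consider any
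spin bordism over $X$ from $M$ to $N$. Cut it after the $2$-handles as $B\cup W$. On $B$ the
reference map is homotopic, relative to $M$, to $f\circ r$ for a retraction $r$. Then $W$ turned
upside down, followed by $T$, is a spin bordism over $X$ from $N$ to $M$ all of whose handles
have index at most $n-2$.
\end{Remark}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{Carr}
Carr R., Construction of manifolds of positive scalar curvature,
\emph{Trans. Amer. Math. Soc.} \textbf{307} (1988), 63--74.

\bibitem{CSZ}
Cecchini S., Seyedhosseini M., Zenobi V.F., Relative torsion and bordism classes of positive
scalar curvature metrics on manifolds with boundary, arXiv:2009.13718.

\bibitem{Gajer}
Gajer P., Riemannian metrics of positive scalar curvature on compact manifolds with boundary,
\emph{Ann. Global Anal. Geom.} \textbf{5} (1987), 179--191.

\bibitem{GL}
Gromov M., Lawson H.B., The classification of simply connected manifolds of positive scalar
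curvature, \emph{Ann. of Math.} \textbf{111} (1980), 423--434.

\bibitem{MWXYZ}
Ma Q., Wang J., Xie Z., Yu G., Zhu B., Positive scalar curvature and higher $\hat A$-genera,
arXiv:2612.11678.

\bibitem{Milnor}
Milnor J., \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{PS}
Piazza P., Schick T., Rho-classes, index theory and Stolz' positive scalar curvature sequence,
\emph{J.~Topol.} \textbf{7} (2014), 965--1004, arXiv:1210.6892.

\bibitem{PSZ}
Puglisi M., Schick T., Zenobi V.F., Stolz positive scalar curvature structure groups, proper
actions and equivariant 2-types, \emph{SIGMA} \textbf{21} (2025), 093, arXiv:2412.07955.

\bibitem{Rosenberg}
Rosenberg J., $C^*$-algebras, positive scalar curvature, and the Novikov conjecture,
\emph{Inst. Hautes \'Etudes Sci. Publ. Math.} \textbf{58} (1983), 197--212.

\bibitem{SZ}
Schick T., Zenobi V.F., Positive scalar curvature due to the cokernel of the classifying map,
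\emph{SIGMA} \textbf{16} (2020), 129, arXiv:2006.15965.

\bibitem{Serre}
Serre J.-P., Groupes d'homotopie et classes de groupes ab\'eliens,
\emph{Ann. of Math.} \textbf{58} (1953), 258--294.

\bibitem{Stolz}
Stolz S., Concordance classes of positive scalar curvature metrics, preprint, 1998.

\bibitem{Wall}
Wall C.T.C., Geometrical connectivity.~I,
\emph{J.~London Math. Soc.} (2) \textbf{3} (1971), 597--604.

\bibitem{Walsh}
Walsh M., Metrics of positive scalar curvature and generalised Morse functions, Part~I,
\emph{Mem. Amer. Math. Soc.} \textbf{209} (2011), arXiv:0811.1245.

\bibitem{XYZ}
Xie Z., Yu G., Zeidler R., On the range of the relative higher index and the higher
rho-invariant for positive scalar curvature, \emph{Adv. Math.} \textbf{390} (2021), 107897.

\end{thebibliography}

\end{document}
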